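\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\que{{\mathbb Q}}
\def\real{{\mathbb R}}
\def\zed{{\mathbb Z}}
\def\hyp{{\mathbb H}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fg{{\mathfrak g}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\bb{{\boldsymbol b}}
\def\be{{\boldsymbol e}}
\def\bff{{\boldsymbol f}}
\def\bg{{\boldsymbol g}}
\def\bh{{\boldsymbol h}}
\def\bw{{\boldsymbol w}}
\def\bx{{\boldsymbol x}}
\def\by{{\boldsymbol y}}
\def\bz{{\boldsymbol z}}
\def\bo{{\boldsymbol 0}}
\def\Nm{\operatorname{Nm}}
\def\ord{\operatorname{ord}}

\begin{document}

\title[Zeros of quadratic forms in polynomial time]{Zeros of quadratic forms over a number field in random polynomial time}
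\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a fixed number field, and let $F$ be a quadratic form in $N \geq 5$ variables over $K$ which is indefinite at every real place. We prove that a nontrivial zero of $F$ can be found in expected polynomial time. The algorithm does not factor the determinant of $F$, and its analysis holds for every input and uses no unproved hypothesis. Within the same time bound we split off hyperbolic planes until at most four variables remain or the form becomes definite at a real place, and we solve all representation problems of codimension at least three. For fixed $N$, the zero can be taken to satisfy Cassels' bound.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

By Meyer's theorem, an indefinite rational quadratic form in five or more variables has a nontrivial zero, and Hasse extended this to number fields. Cassels \cite{cassels} over $\que$ and Raghavan \cite{raghavan} over number fields showed that there is a zero whose number of digits is polynomial in that of the form. It is natural to ask whether a zero can also be \emph{found} in polynomial time. Over $\que$, efficient algorithms which take the factorization of the determinant as part of the input are due to Ivanyos--Sz\'ant\'o \cite{is}, Cremona--Rusin \cite{cr} and Simon \cite{simon1, simon2}. For conics over a fixed number field, a polynomial time algorithm with a factoring oracle was given by Ivanyos--R\'onyai--Schicho \cite{irs}. Koprowski \cite{kop} and Koprowski--Rothkegel \cite{kr} treat forms of any dimension over number fields, again relying on factorization. In three variables such an oracle appears to be unavoidable: R\'onyai \cite{ronyai} reduced the factoring of squarefree integers to the solution of conics, assuming the generalized Riemann hypothesis. Castel \cite{castel} discovered that the situation is different in five variables, and gave a probabilistic algorithm over $\que$ which does not factor the determinant. This is the closest predecessor of our work. As far as we know, its complexity analysis is partly heuristic, and no factoring-free algorithm has been available over other number fields. Here we show that the problem lies in random polynomial time over every number field.

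\emph{The number field $K$ is fixed throughout the paper.} By a \emph{Las Vegas polynomial time algorithm} we mean a randomized algorithm whose output is always correct, and whose expected number of bit operations on every input is bounded by a polynomial in the bit length of that input. Let $F$ be a regular quadratic form in $N$ variables over $K$. For a real place $v$ at which $F$ has signature $(p_v,q_v)$, put $\omega_v(F) = \min \{p_v,q_v\}$, and define
\begin{equation}
\label{def_m}
m(F) = \min \left( \left\{ \left\lfloor \frac{N-3}{2} \right\rfloor \right\} \cup \{ \omega_v(F) : v \mbox{ real} \} \right).
\end{equation}

\begin{thm} \label{main} There is a Las Vegas polynomial time algorithm which, given a regular quadratic form $F$ in $N \geq 5$ variables over $K$, finds a basis of a totally isotropic subspace of $(K^N,F)$ of dimension $m(F)$. In particular, if $F$ is indefinite at every real place of $K$, it finds a nontrivial zero of $F$.
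\end{thm}

The number of variables is part of the input. Regularity is no restriction, since the radical can be computed by linear algebra. Theorem \ref{main} yields a constructive form of the Hasse--Minkowski theorem in the whole range in which the finite places impose no condition.

\begin{cor} \label{represent} There is a Las Vegas polynomial time algorithm for the following problem. Given regular quadratic forms $F$ and $G$ over $K$ in $N$ and $L$ variables, respectively, such that $1 \leq L \leq N-3$ and $F$ represents $G$ at every real place, find an $N \times L$ matrix $T$ over $K$ with $F(T\by) = G(\by)$ for all $\by \in K^L$.
\end{cor}

For example, a totally positive element of $K$ can be written as a sum of four squares in $K$ in expected polynomial time. For $K = \que$ this is due to Rabin and Shallit \cite{rs}. One can also control the size of the zero. For a vector or a form with coefficients in the ring of integers $\O$ of $K$, let $|\cdot|$ denote the largest absolute value of a conjugate of a coefficient.

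\begin{cor} \label{small} Fix $N \geq 5$. There is a Las Vegas polynomial time algorithm which, given a regular quadratic form $F$ in $N$ variables over $\O$ that is indefinite at every real place, finds $\bo \neq \bx \in \O^N$ with $F(\bx) = 0$ and
$$|\bx| \ll |F|^{\frac{N-1}{2}},$$
where the implied constant depends only on $K$ and $N$.
\end{cor}

We point out two limitations. Our algorithms are randomized, and their running time is not claimed to be polynomial in the degree or in the logarithm of the discriminant of $K$.

To solve a form in five variables, we add three more so as to obtain a hyperbolic space containing an explicit unimodular lattice. Enlarging a form until it becomes unimodular is an idea of Cassels \cite{cassels2}, made algorithmic by Simon \cite{simon2} and also used in \cite{castel}. Replacing a number that one cannot factor by a prime congruent to it is an idea of Pollard and Schnorr \cite{ps}, whose algorithm for binary congruences was made unconditional by Adleman, Estes and McCurley \cite{aem}. In our construction the three new variables absorb all the unfactored divisors of the determinant, and a single quadratic character has to be controlled at the auxiliary primes. This character can be varied, which lets us avoid a possible exceptional zero.

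Section \ref{prelim} collects notation and the standard algorithms that we use. In Section~\ref{primes} we show how to produce the auxiliary primes. Section \ref{lemmas} contains four lemmas on lattices. The theorem and its corollaries are proved in Section~\ref{proofs}.

\section{Preliminaries} \label{prelim}

\subsection{Notation}

Let $d = [K:\que]$, let $\Delta_K$ be the discriminant of $K$, and write $\Nm$ for the absolute norm of an ideal or the absolute value of the norm of an element. The letter $\sigma$ runs over the $d$ complex embeddings of $K$. Fix a positive integer $c$, divisible by $2\Delta_K$, such that
$$R = \O[1/c]$$
is a principal ideal domain. Let $S$ be the set consisting of the real places of $K$ and the primes dividing $c$. The remaining finite places are the primes of $R$, and none of them is dyadic.

Elements of $K$ are given by their coordinates in a fixed integral basis. Fractional ideals and $\O$-lattices are given by $\zed$-bases in Hermite normal form. The \emph{size} of an object is its bit length. Implied constants depend only on $K$ unless we say otherwise, and our algorithms may consult finite tables depending only on $K$.

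\subsection{Arithmetic in $K$}

Linear algebra over $K$ and over $\zed$, diagonalization of quadratic forms, arithmetic of ideals, extraction of square roots in $K$, and computation of the class of an element in $K_v^\times/K_v^{\times 2}$ for $v \in S$ can all be done in polynomial time. Testing primality, decomposing a rational prime in $\O$, and extracting square roots in a finite field can be done in Las Vegas polynomial time. We refer to \cite{lenstra} for background. In a Euclidean lattice of bounded rank, the LLL algorithm \cite{lll} finds a basis for which the product of the lengths is at most a constant times the covolume. We call such a basis \emph{reduced}. The inner products below have real algebraic coefficients, and we tacitly replace them by rational ones which change all lengths by a factor of at most $2$. Polynomial precision suffices for this.

\begin{lem} \label{toolkit} Each of the following can be done in deterministic polynomial time.
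\begin{enumerate}
\item[(i)] Given a fractional ideal $\fa$, find a generator of $\fa R$.
\item[(ii)] Given nonzero $a_1,\dots,a_n \in R$, find pairwise coprime nonunits $q_1,\dots,q_k$ of $R$ and write each $a_i$ as a unit times a product of powers of the $q_j$.
\item[(iii)] Find an element of $\O$ having prescribed residues modulo given pairwise coprime nonzero elements of $R$, and a prescribed class in $K_v^\times/K_v^{\times 2}$ for every $v \in S$.
\end{enumerate}
\end{lem}

\proof
A reduced basis of $\fa$ contains an element $\alpha$ with $\Nm \alpha \ll \Nm \fa$. The integral ideal $\alpha \fa^{-1}$ then belongs to a fixed finite set, and a generator of $\alpha \fa^{-1} R$ is read from a table. This proves (i).

Part (ii) is factor refinement \cite{bds}. Start with the list of ideals $a_iR \cap \O$. While two members $\fa,\fb$ have greatest common divisor $\fg \neq \O$, replace them by $\fa\fg^{-1}, \fg, \fb\fg^{-1}$, discarding trivial ideals. Each step at least halves the product of the norms. At the end apply (i).

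In (iii), a square class at a prime $\fp \mid c$ is ensured by a congruence modulo a bounded power of $\fp$. We solve all the congruences in $\O$ by the Chinese remainder theorem. We then correct the signs by adding $M\xi$, where $\xi \in \O$ is a tabulated element with the required signs and $M$ is a sufficiently large positive integer divisible by all the moduli.
\endproof

The elements $q_j$ in (ii) need not be prime, or even squarefree.

\subsection{Quadratic forms and lattices}

Our reference for quadratic forms is \cite{lam}. We write $F(\bx,\by)$ for the symmetric bilinear form with $F(\bx,\bx) = F(\bx)$, $\langle a_1,\dots,a_n \rangle$ for a diagonal form, and $\hyp$ for the hyperbolic plane. An $\O$-lattice $\Lambda$ in a regular quadratic space $(V,F)$ is always assumed to span $V$. Its dual is
$$\Lambda^{\#} = \{ \bx \in V : F(\bx,\Lambda) \subseteq \O \}.$$
We call $\Lambda$ \emph{integral} if $\Lambda \subseteq \Lambda^{\#}$, and then put $\delta(\Lambda) = [\Lambda^{\#} : \Lambda]$. A lattice over $R$, or over a completion of $R$, is \emph{unimodular} if it equals its dual over that ring.

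Besides the Hasse--Minkowski theorem and the reciprocity law for the Brauer group, we use the following local facts. At a finite place, every form in five variables is isotropic. A unit congruent to a square modulo $4\fp$ is a square in $K_\fp$. Finally,
\begin{equation}
\label{local_hyp}
\parbox{0.8\textwidth}{if $\fp$ is not dyadic, then an $8$-dimensional space over $K_\fp$ which has square determinant and contains a unimodular lattice is hyperbolic.}
\end{equation}

\section{Prime ideals in a given class} \label{primes}

Let $\fm$ be a nonzero ideal of $\O$ divisible by $4c$, and let $I_\fm$ be the group of fractional ideals prime to $\fm$. Let $\P_\fm$ be the group of totally positive $\gamma \in K^\times$ which are prime to $\fm$ and congruent to a square modulo $\fm$. Such a $\gamma$ is a square at every real place and at every prime dividing $\fm$. The group
$$\Gamma = \Gamma_\fm = I_\fm / \{ \gamma \O : \gamma \in \P_\fm \}$$
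is a quotient of the narrow ray class group modulo $\fm$. If $\kappa$ denotes the index of the squares in $(\O/\fm)^\times$, then
\begin{equation}
\label{order}
|\Gamma| \ll \kappa \leq \Nm \fm.
\end{equation}
Suppose that $D \in K^\times$ is a unit at all primes not dividing $\fm$. The Legendre symbol $\fp \mapsto (D/\fp)$ extends to a homomorphism $\chi_D : I_\fm \to \{\pm 1\}$, which is a character of $\Gamma$ by Hilbert reciprocity. It is trivial only if $D$ is a square in $K$. The aim of this section is the following result.

\begin{prop} \label{find_primes} There is a randomized procedure, running in expected polynomial time, which takes as input $\fm$ and $D$ as above and an ideal $\fb \in I_\fm$ with $\chi_D(\fb) = 1$, and either reports failure or returns
\begin{enumerate}
\item[(i)] elements $\gamma \in \P_\fm$ and $z \in \O$ with $\gamma \equiv z^2 \pmod \fm$, and
\item[(ii)] a factorization of $\gamma \fb$ into one or two distinct prime ideals $\fp$, each satisfying $\chi_D(\fp) = 1$.
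\end{enumerate}
The probability of success is $\gg (\log \Nm \fm)^{-2}$, except possibly when $\chi_D$ is one particular character of $\Gamma$, which depends only on $\fm$.
\end{prop}

The analytic input is a theorem of Thorner and Zaman \cite[Theorem 1.4]{tz}, applied to the abelian extension of $K$ with group $\Gamma$. For fixed $K$ it gives a constant $c_1$ such that, whenever $X \geq (\Nm \fm)^{c_1}$ and $g \in \Gamma$, the number of prime ideals of norm at most $X$ in the class $g$ is at least
\begin{equation}
\label{tz_bound}
\frac{\operatorname{Li}(X) - \psi(g) \operatorname{Li}(X^\beta)}{2|\Gamma|}.
\end{equation}
Here $\psi$ is a real character of $\Gamma$ and $\beta < 1$ is a real zero of its $L$-function, the exceptional zero. Both depend only on $\fm$, and the term containing them is omitted if there is no exceptional zero.

Put $X = (\Nm \fm)^{c_2}$, where $c_2 \geq c_1$ is a sufficiently large integer depending only on $K$. Call a class in $\Gamma$ \emph{rich} if it contains at least $X/(8|\Gamma| \log X)$ integral ideals whose norms are prime numbers not exceeding $X$. By \eqref{order} we may assume that this quantity is at least $2$.

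\begin{lem} \label{rich} Either every class in $\Gamma$ is rich, or there is a character $\psi$ of order two such that every class $g$ with $\psi(g) = -1$ is rich.
\end{lem}

\proof
At most $d\sqrt{X}$ prime ideals of norm at most $X$ have composite norm, and this is negligible by \eqref{order}. If the character in \eqref{tz_bound} is trivial, then $\beta$ is a zero of the Dedekind zeta function of the fixed field $K$. Hence $\operatorname{Li}(X^\beta) \leq \frac{1}{2} \operatorname{Li}(X)$ for $c_2$ large, and every class is rich. The remaining cases are immediate from \eqref{tz_bound}.
\endproof

\begin{lem} \label{sample} There is a randomized polynomial time procedure which, given $\fa \in I_\fm$, either reports failure or returns $\gamma \in \P_\fm$ and $z \in \O$ such that $\gamma \equiv z^2 \pmod \fm$ and $\gamma \fa$ is a prime ideal. Every integral ideal of prime norm at most $X$ in the class of $\fa$ is obtained with probability $\gg |\Gamma|/X$.
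\end{lem}

\proof
Compute a reduced basis $\omega_1,\dots,\omega_d$ of the lattice $\fm \fa^{-1} \subset K \otimes \real$. Every nonzero element of this lattice has length $\gg \rho := (\Nm \fm/\Nm \fa)^{1/d}$, while the covolume is $\asymp \rho^d$. So every $\omega_i$ has length $\asymp \rho$, and a vector of length $Y$ has coordinates $\ll Y/\rho$ in this basis.

Choose $z$ uniformly in $\O/\fm$, and report failure unless it is a unit. The elements of $\fa^{-1}$ congruent to $z^2$ modulo $\fm$ form a coset of $\fm\fa^{-1}$. Let $\gamma_0$ be its representative in the fundamental parallelepiped of our basis, and put
$$\gamma = \gamma_0 + n_1\omega_1 + \dots + n_d\omega_d,$$
where the integers $n_i$ are chosen uniformly and independently subject to $|n_i| \leq c_3 (X/\Nm \fm)^{1/d}$. Return $\gamma$ and $z$ if $\gamma$ is totally positive and the integral ideal $\gamma\fa$ has prime norm. Otherwise report failure.

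Let $\fp$ be an ideal as in the statement. Then $\fp = \gamma^* \fa$ for some $\gamma^* \in \P_\fm \cap \fa^{-1}$. Squares of units belong to $\P_\fm$, so by Dirichlet's unit theorem we may assume that all conjugates of $\gamma^*$ are $\ll (X/\Nm \fa)^{1/d}$. The congruence $z^2 \equiv \gamma^* \pmod \fm$ has $\kappa$ solutions, so it holds with probability $\kappa/\Nm \fm$. If it holds and the constant $c_3$ is large enough, then $\gamma^*$ is one of the $\ll X/\Nm \fm$ equally likely values of $\gamma$. Hence $\gamma = \gamma^*$ with probability $\gg \kappa/X \gg |\Gamma|/X$.
\endproof

\proof[Proof of Proposition \ref{find_primes}]
We make two attempts. The first is to apply Lemma~\ref{sample} to $\fb$. For the second, choose an integer $p \in [1,X]$ uniformly, and if it is prime, choose uniformly a prime $\fp_1$ of $\O$ above it. If $\fp_1 \nmid \fm$ and $\chi_D(\fp_1) = 1$, apply Lemma~\ref{sample} to $\fb\fp_1^{-1}$, and accept the resulting prime if it differs from $\fp_1$. In either attempt the prime supplied by Lemma~\ref{sample} lies in the kernel of $\chi_D$, since $\chi_D$ is a character of $\Gamma$. Thus any output satisfies (i) and (ii).

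If the class of $\fb$ is rich, the first attempt succeeds with probability $\gg 1/\log X$. Otherwise there is a character $\psi$ as in Lemma \ref{rich}, and $\psi(\fb) = 1$. Suppose that $\chi_D \neq \psi$. Then $\psi$ is nontrivial on the kernel of $\chi_D$, so at least $|\Gamma|/4$ classes $g$ satisfy $\chi_D(g) = 1$ and $\psi(g) = -1$. All of them are rich, and so $\fp_1$ lies in one of them with probability $\gg 1/\log X$. In that event $\psi(\fb\fp_1^{-1}) = -1$, and the class of $\fb\fp_1^{-1}$ is rich. The second attempt therefore succeeds with probability $\gg (\log X)^{-2}$.
\endproof

\begin{rem} Recent preprints \cite{openai, liu} announce zero-free half-planes for Dirichlet and Hecke $L$-functions. Where these apply, they remove the exception in Proposition~\ref{find_primes}. We make no use of them.
\end{rem}

\section{Technical Lemmas} \label{lemmas}

Our first lemma builds a unimodular lattice from square roots modulo numbers whose factorization is unknown. Let $\be_1,\dots,\be_n$ be the standard basis of $K^n$.

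\begin{lem} \label{glue} Let $r_1,\dots,r_k$ be pairwise coprime nonzero elements of $R$, let $J_1,\dots,J_k$ be subsets of $\{1,\dots,n\}$, and let $G = \langle g_1,\dots,g_n \rangle$, where $g_i$ is a unit of $R$ times the product of those $r_l$ for which $i \in J_l$. Suppose that each $J_l$ is partitioned into pairs $(i,j)$, and that for each pair we have $x \in R$ with
\begin{equation}
\label{pair}
g_i/r_l + x^2 g_j/r_l \equiv 0 \pmod{r_l}.
\end{equation}
Then $R^n$ and the vectors $(\be_i + x\be_j)/r_l$ generate a unimodular $R$-lattice in $(K^n,G)$. If the pairs and the elements $x$ are available only for $l < k$, they give a lattice which is unimodular at every prime of $R$ not dividing $r_k$.
\end{lem}

\proof
We work locally at a prime $\fp$ of $R$. If $\fp$ divides no $r_l$, there is nothing to prove. If $\fp \mid r = r_l$, then the other $r$'s are units at $\fp$. The lattice is the orthogonal sum of the unimodular lines spanned by the $\be_i$ with $i \notin J_l$, and of the planes with basis $(\be_i + x\be_j)/r$, $\be_j$. Such a plane has Gram matrix
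$$\begin{pmatrix} (g_i + x^2g_j)/r^2 & xg_j/r \\ xg_j/r & g_j \end{pmatrix},$$
which is integral by \eqref{pair} and has unit determinant $g_ig_j/r^2$.
\endproof

The next lemma is reduction with respect to a majorant, as in \cite{is, simon1, irs}.

\begin{lem} \label{reduce} Given an integral $\O$-lattice $\Lambda$ in a regular space $(V,F)$ of dimension $n \leq 8$, one can find in deterministic polynomial time either a nontrivial zero of $F$, or a basis $\bx_1,\dots,\bx_n \in \Lambda$ of $V$ such that $|\sigma F(\bx_i,\bx_j)| \ll \delta(\Lambda)$ for all $i,j,\sigma$.
\end{lem}

\proof
Choose coordinates in which $F = \langle a_1,\dots,a_n \rangle$, and give $V \otimes \real$ the norm
$$\|\by\|^2 = \sum_\sigma \sum_{i=1}^n |\sigma a_i| \, |\sigma y_i|^2.$$
Then $|\sigma F(\bx,\by)| \leq \|\bx\| \|\by\|$. The real quadratic forms $\|\cdot\|^2$ and $\operatorname{Tr}_{K/\que} F$ have the same determinant up to sign, so $\Lambda$ has covolume $|\Delta_K|^{n/2} \delta(\Lambda)^{1/2}$. Compute a reduced $\zed$-basis $\bb_1,\dots,\bb_{nd}$ of $\Lambda$. If some $F(\bb_i)$ vanishes, we are done. Otherwise every $F(\bb_i)$ is a nonzero algebraic integer, whence $\|\bb_i\| \geq 1$. Since $\prod_i \|\bb_i\| \ll \delta(\Lambda)^{1/2}$, it follows that $\|\bb_i\| \ll \delta(\Lambda)^{1/2}$ for all $i$. Any $K$-basis selected from the $\bb_i$ has the required property.
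\endproof

\begin{lem} \label{quotient} Let $\Lambda$ be an integral $\O$-lattice in a regular space $(V,F)$, let $\be$ be a nontrivial zero of $F$, and let $\Lambda'$ be the image of $\Lambda \cap \be^\perp$ in the regular space $\be^\perp/K\be$. Then $\Lambda'$ is integral and $\delta(\Lambda') \leq \delta(\Lambda)$.
\end{lem}

\proof
Integrality is clear. The module $\Lambda \cap \be^\perp$ is a direct summand of $\Lambda$. Hence every linear map $\Lambda' \to \O$ is induced by a vector of $\Lambda^{\#}$, and this vector is necessarily orthogonal to $\be$. Thus $\Lambda'^{\#}/\Lambda'$ is a quotient of $(\Lambda^{\#} \cap \be^\perp)/(\Lambda \cap \be^\perp)$, which embeds in $\Lambda^{\#}/\Lambda$.
\endproof

\begin{lem} \label{lagrangian} Given generators of a unimodular $R$-lattice in a hyperbolic space $(V,G)$ of dimension $8$, one can find a $4$-dimensional totally isotropic subspace of $V$ in deterministic polynomial time.
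\end{lem}

\proof
After multiplication by a power of $c$, the generators span an integral $\O$-lattice $\Lambda$ with $R\Lambda^{\#} = R\Lambda$. So $c^j \Lambda^{\#} \subseteq \Lambda$ for some polynomially bounded $j$. If $j \geq 2$, then
$$G(c^{j-1}\Lambda^{\#}, c^{j-1}\Lambda^{\#}) = c^{j-2} G(\Lambda^{\#}, c^j \Lambda^{\#}) \subseteq \O.$$
Therefore $\Lambda + c^{j-1}\Lambda^{\#}$ is integral, and it contains $c^{j-1}$ times its own dual. Repeating this step, we reach an integral lattice with $c\Lambda^{\#} \subseteq \Lambda$, so that $\delta(\Lambda) \leq c^{8d}$. All the lattices encountered lie between the first one and its dual, and thus have polynomial size.

Now Lemma \ref{reduce} gives either a nontrivial zero $\be$, or a basis whose Gram matrix belongs to a fixed finite set. In the second case we read a zero $\be$ from a table. The space $\be^\perp/K\be$ is again hyperbolic, and by Lemma \ref{quotient} it contains an explicit integral lattice with $\delta \leq c^{8d}$. Four rounds of this procedure produce the subspace.
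\endproof

\section{Proof of Main Results} \label{proofs}

We begin with the case of five variables, to which everything else will be reduced.

\begin{prop} \label{five} There is a Las Vegas polynomial time algorithm which finds a nontrivial zero of any regular quadratic form $F$ in five variables over $K$ that is indefinite at every real place.
\end{prop}

\proof
\emph{Step 1: normalization.} We may assume that $F = \langle a_1,\dots,a_5 \rangle$ with $a_i \in R$. By Lemma \ref{toolkit} (ii) and a rescaling of the variables, each $a_i$ is a unit times a product of distinct members $q$ of a list of pairwise coprime nonunits. Multiply $F$ by the product of those $q$ which divide three or more coefficients, and rescale the variables again to remove squares. Now every $q$ divides at most two coefficients. From here on $q$ always denotes a member of the list. Let $A$ be the product of the $q$ dividing exactly one coefficient, and $B$ the product of those dividing exactly two. Then
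$$a_1 \cdots a_5 = uAB^2, \qquad u \in R^\times.$$
For $q \mid AB$ let $i(q)$ be the first index $i$ with $q \mid a_i$, and for $q \mid B$ let $j(q)$ be the second such index.

At each $v \in S$ the form $F$ is isotropic, so
$$F \cong \hyp \perp \langle \beta_{1,v}, \beta_{2,v}, \beta_{3,v} \rangle \quad \mbox{over } K_v.$$
Suitable $\beta_{i,v}$ can be read from a table indexed by the square classes of $a_1,\dots,a_5$ in $K_v$.

\smallskip
\emph{Step 2: three more variables.} For nonzero $s,t \in R$ put
$$G_{s,t} = F \perp \langle -ABs,\ -Bt,\ ust \rangle.$$
This form has dimension $8$ and square determinant. We shall find $s,t,y,z \in R$ such that $AB$, $s$, $t$ are pairwise coprime and
\begin{align}
ABs &\in \beta_{1,v} K_v^{\times 2} && \mbox{for all } v \in S, \label{s1} \\
(AB/q)\, s &\equiv a_{i(q)}/q \pmod q && \mbox{for all } q \mid AB, \label{s2} \\
Bt &\in \beta_{2,v} K_v^{\times 2} && \mbox{for all } v \in S, \label{t1} \\
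(B/q)\, t &\equiv z^2 a_{j(q)}/q \pmod q && \mbox{for all } q \mid B, \label{t2} \\
t &\equiv z^2 uAB \pmod s, \label{t3} \\
uBs &\equiv y^2 \pmod t. \label{t4}
\end{align}
Let us first see that this suffices. By \eqref{s1}, \eqref{t1} and a comparison of determinants, $-ust \in \beta_{3,v} K_v^{\times 2}$, so $G_{s,t}$ is hyperbolic at every $v \in S$. Next apply Lemma \ref{glue} with the moduli $q$, $s$ and $t$. The pairs of coefficients and the solutions of \eqref{pair} are as follows, inverses being taken with respect to the modulus in question.
$$\begin{array}{c|c|c|c}
\mbox{modulus} & (g_i,\ g_j) & x & \mbox{by} \\ \hline
q \mid AB & (a_{i(q)},\ -ABs) & 1 & \eqref{s2} \\
q \mid B & (a_{j(q)},\ -Bt) & z^{-1} & \eqref{t2} \\
s & (-ABs,\ ust) & (uz)^{-1} & \eqref{t3} \\
t & (-Bt,\ ust) & By^{-1} & \eqref{t4}
\end{array}$$
We obtain an explicit unimodular $R$-lattice. By \eqref{local_hyp} the form $G_{s,t}$ is hyperbolic at all primes of $R$. It is thus hyperbolic at every place, and hence over $K$. Lemma \ref{lagrangian} produces a $4$-dimensional totally isotropic subspace of $K^8$. Its intersection with the $5$-dimensional subspace carrying $F$ is nonzero, and consists of zeros of $F$.

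\smallskip
\emph{Step 3: two choices of $s$.} Use Lemma \ref{toolkit} (iii) to find $s_1$ satisfying \eqref{s1} and \eqref{s2}. It is prime to $AB$ by \eqref{s2}. Let $M = 4c \Nm(ABR \cap \O)$, and put
$$\eta = 1 + M^2, \qquad s_2 = \eta s_1.$$
The integer $\eta$ is a square at every $v \in S$ and is congruent to $1$ modulo $AB$, so $s_2$ also satisfies \eqref{s1} and \eqref{s2}. Moreover, $\eta$ is not a square in $K$. Indeed, it is not a square in $\zed$, so $\que(\sqrt{\eta})$ is ramified at some prime dividing $\eta$, and $\eta$ is prime to $\Delta_K$. Define
$$\fm = 4c\, (ABs_1s_2R \cap \O), \qquad D_1 = uBs_1, \qquad D_2 = uBs_2.$$
Then $\chi_{D_1}$ and $\chi_{D_2}$ are distinct characters of the same group $\Gamma_\fm$.

\smallskip
\emph{Step 4: reciprocity.} Let $s$ be either $s_1$ or $s_2$, and let $D = uBs$. Use Lemma \ref{toolkit} (iii) to find $t_0$ which satisfies \eqref{t1}, \eqref{t2} and \eqref{t3} with $z = 1$, and which is congruent to $1$ modulo the largest divisor of $As_1s_2$ prime to $s$. Then $\fb = t_0R \cap \O$ belongs to $I_\fm$. We claim that
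\begin{equation}
\label{recip}
\chi_D(\fb) = 1.
\end{equation}
The argument of Step 2, together with the last assertion of Lemma \ref{glue}, shows that $G_{s,t_0}$ is hyperbolic at every place not dividing $\fb$. Let $\fp \mid \fb$. The coefficients of $G_{s,1}$ are units at $\fp$, so this form is hyperbolic over $K_\fp$ by \eqref{local_hyp}. Subtracting it, we find that $G_{s,t_0}$ is Witt equivalent over $K_\fp$ to
$$\langle -Bt_0,\ ust_0,\ B,\ -us \rangle \cong B \langle 1,\ -D,\ -t_0,\ Dt_0 \rangle.$$
Consequently the Clifford invariant of $G_{s,t_0}$ at $\fp$ is the Hilbert symbol
$$(D,t_0)_\fp = \chi_D(\fp)^{\ord_\fp t_0}.$$
The product of the local Clifford invariants of a form over $K$ equals $1$, and \eqref{recip} follows.

\smallskip
\emph{Step 5: the choice of $t$.} By \eqref{recip} we may apply Proposition \ref{find_primes} to $(\fm,D,\fb)$. We do so alternately for $s = s_1$ and $s = s_2$ until it succeeds. At most one of $\chi_{D_1}$, $\chi_{D_2}$ is the excluded character, so the expected number of calls is $\ll (\log \Nm \fm)^2$. Let $\gamma$ and $z$ be the output, keep the corresponding $s$, and put $t = \gamma t_0$.

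The ideal $tR = \gamma \fb R$ is a product of one or two distinct known primes not dividing $\fm$. So $t$ lies in $R$ and is prime to $ABs$. Condition \eqref{t1} holds because $\gamma$ is a square at every $v \in S$, and \eqref{t2} and \eqref{t3} hold because $\gamma \equiv z^2 \pmod \fm$. Finally, $D$ is a square modulo each prime factor of $t$. Extracting these square roots and applying the Chinese remainder theorem, we obtain $y$ satisfying \eqref{t4}.

Apart from the repeated calls in Step 5, the algorithm consists of a bounded number of stages, each of which runs in expected polynomial time and has output of polynomial size. This completes the proof.
\endproof

To prove the theorem we apply Proposition \ref{five} repeatedly. Lemmas \ref{reduce} and \ref{quotient} prevent the coefficients from growing from one application to the next.

\proof[Proof of Theorem \ref{main}]
Write $m = m(F)$, which we may assume to be positive, and diagonalize $F$. For each real place $v$, let $P_v$ be an $N \times 2m$ matrix whose columns are distinct standard basis vectors, such that at $v$ the form $F$ is positive on the first $m$ of them and negative on the others. Choose a matrix $P$ over $K$ which approximates $P_v$ at every real place $v$. If there is no real place, use any $2m$ standard basis vectors. Polynomial precision ensures that the leading principal minors of the Gram matrix of the columns of $P$ have the same signs at $v$ as those for $P_v$. Orthogonalize these columns, and diagonalize their orthogonal complement, which has dimension at least $3$. After scaling we obtain pairwise orthogonal vectors
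$$\bff_1,\dots,\bff_m,\quad \bg_1,\dots,\bg_m,\quad \bh_1,\bh_2,\bh_3$$
of polynomial size, on which $F$ takes nonzero values in $\O$, such that every $F(\bff_i)$ is totally positive and every $F(\bg_i)$ is totally negative.

For $0 \leq k \leq m$, let $V_k$ be the span of $\bh_1,\bh_2,\bh_3$ and the $\bff_i,\bg_i$ with $i \leq k$, and let $\pi_k \in \O$ be the product of the values of $F$ at these $2k+3$ vectors. Let $\ell$ be the total size of the values of $F$ at all $2m+3$ vectors. We construct inductively
\begin{enumerate}
\item[(a)] a $k$-dimensional totally isotropic subspace $U_k \subset V_k$,
\item[(b)] an integral lattice $\Lambda_k$ in the regular ternary space $W_k = (V_k \cap U_k^\perp)/U_k$ with $\delta(\Lambda_k) \leq \Nm \pi_k$,
\item[(c)] a basis of $W_k$ in which both the Gram matrix and $\Lambda_k$ have size $\ll \ell$.
\end{enumerate}
For $k = 0$ take the basis $\bh_1,\bh_2,\bh_3$ and its $\O$-span. If $k < m$, then the space
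$$W_k \perp K\bff_{k+1} \perp K\bg_{k+1}$$
has dimension five and is indefinite at every real place, so Proposition \ref{five} finds a nontrivial zero $\be$ in it. Let $U_{k+1}$ be the preimage of $K\be$, so that $W_{k+1} = \be^\perp/K\be$. Lemma~\ref{quotient}, applied to $\Lambda_k \perp \O\bff_{k+1} \perp \O\bg_{k+1}$, gives a lattice $\Lambda_{k+1}$ as in (b).

Now apply Lemma~\ref{reduce} to $\Lambda_{k+1}$. If it returns a basis, then (c) holds, because $\Lambda_{k+1}$ lies between the $\O$-span of this basis and the dual of that span. If it returns a zero, we split off a hyperbolic plane from $W_{k+1}$. The determinant of $W_{k+1}$ is $(-1)^{k+1}\pi_{k+1}$ up to a square, so after extracting one square root in $K$ we obtain a basis in which the form is $\langle 1,-1,(-1)^k \pi_{k+1} \rangle$. We replace $\Lambda_{k+1}$ by the $\O$-span of this basis, and again (b) and (c) hold.

Every step has input of size $\ll \ell$, uniformly in $k$. Its expected running time is therefore polynomial in $\ell$, and so is the size of the matrix expressing $\be$ and the new basis in terms of $\bff_{k+1}$, $\bg_{k+1}$ and the old basis. A basis of $U_m$ in the original coordinates is obtained by multiplying at most $m$ such matrices of bounded dimension, which takes time polynomial in the size of the input.
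\endproof

\proof[Proof of Corollary \ref{represent}]
The form $F \perp -G$ has at least $2L+3$ variables, and both entries of its signature at any real place are at least $L$. By Theorem \ref{main} we can find an $L$-dimensional totally isotropic subspace $U \subset K^N \oplus K^L$. Let $\be_1,\dots,\be_k$ be a basis of $U \cap K^N$. The projection $Y$ of $U$ to $K^L$ has dimension $L-k$. Let $\bz_1,\dots,\bz_k$ be a basis of a complement of $Y$. By linear algebra, find $\bff_1,\dots,\bff_k \in K^N$ with $F(\be_i,\bff_j) = \delta_{ij}$ and $F(\bff_i,\bff_j) = 0$.

For $\by \in Y$ there is a unique $\varphi(\by) \in K^N$, orthogonal to all the $\bff_j$, such that $(\varphi(\by),\by) \in U$. Since $U$ is totally isotropic, $\varphi(\by)$ is also orthogonal to all the $\be_i$, and $F(\varphi(\by),\varphi(\by')) = G(\by,\by')$. Define a linear map $T : K^L \to K^N$ by
$$T\by = \varphi(\by) + \sum_{i=1}^k G(\by,\bz_i)\be_i \quad (\by \in Y), \qquad T\bz_j = \bff_j + \frac{1}{2} \sum_{i=1}^k G(\bz_j,\bz_i)\be_i.$$
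Then $F(T\by,T\by') = G(\by,\by')$, $F(T\by,T\bz_j) = G(\by,\bz_j)$ and $F(T\bz_i,T\bz_j) = G(\bz_i,\bz_j)$, as required.
\endproof

\proof[Proof of Corollary \ref{small}]
We apply the descent underlying Cassels' theorem \cite{cassels} to the zero supplied by Theorem \ref{main}. Implied constants may now depend on $N$. Give $K^N \otimes \real$ its standard norm. For a nontrivial zero $\be$, define $h(\be)$ by letting $h(\be)^d$ be the covolume of $K\be \cap \O^N$. Every nonzero vector of this lattice has length $\gg h(\be)$, and by lattice reduction we may assume that $\be \in \O^N$ and $\|\be\| \asymp h := h(\be)$.

The projection of $\O^N$ to the orthogonal complement of $(K \otimes \real)\be$ has rank $(N-1)d$ and covolume $\asymp h^{-d}$. Reducing it, we find $\bw \in \O^N \setminus K\be$ of the form $\bw = \lambda\be + \bz$, where $\lambda \in K \otimes \real$ and $\|\bz\| \ll h^{-1/(N-1)}$. The vector
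$$\be' = F(\bw)\be - 2F(\be,\bw)\bw = F(\bz)\be - 2F(\be,\bz)\bz$$
belongs to $\O^N$, is a zero of $F$, and satisfies $\|\be'\| \ll |F|\, h^{1-2/(N-1)}$. If $\be' = \bo$, then $F(\bw) = F(\be,\bw) = 0$. In that case $F$ vanishes on the lattice $\O\be + \O\bw$, which has rank $2d$ and covolume $\ll h^d$, and we take for $\be'$ a nonzero vector of length $\ll h^{1/2}$ in this lattice.

In either case $h(\be') \leq h/2$, provided that $h$ exceeds a sufficiently large constant multiple of $|F|^{(N-1)/2}$. After polynomially many steps we therefore reach a zero of the required size.
\endproof

\begin{thebibliography}{99}

\bibitem{aem} L. M. Adleman, D. R. Estes and K. S. McCurley, Solving bivariate quadratic congruences in random polynomial time, \emph{Math. Comp.} 48 (1987), 17--28.

\bibitem{bds} E. Bach, J. Driscoll and J. Shallit, Factor refinement, \emph{J. Algorithms} 15 (1993), 199--222.

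\bibitem{cassels} J. W. S. Cassels, Bounds for the least solutions of homogeneous quadratic equations, \emph{Proc. Cambridge Philos. Soc.} 51 (1955), 262--264.

\bibitem{cassels2} J. W. S. Cassels, Note on quadratic forms over the rational field, \emph{Proc. Cambridge Philos. Soc.} 55 (1959), 267--270.

\bibitem{castel} P. Castel, Solving quadratic equations in dimension 5 or more without factoring, in \emph{ANTS X}, Open Book Series 1 (2013), 213--233.

\bibitem{cr} J. E. Cremona and D. Rusin, Efficient solution of rational conics, \emph{Math. Comp.} 72 (2003), 1417--1441.

\bibitem{irs} G. Ivanyos, L. R\'onyai and J. Schicho, Splitting full matrix algebras over algebraic number fields, \emph{J. Algebra} 354 (2012), 211--223.

\bibitem{is} G. Ivanyos and \'A. Sz\'ant\'o, Lattice basis reduction for indefinite forms and an application, \emph{Discrete Math.} 153 (1996), 177--188.

\bibitem{kop} P. Koprowski, Isotropic vectors over global fields, arXiv:2111.08569.

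\bibitem{kr} P. Koprowski and B. Rothkegel, The anisotropic part of a quadratic form over a number field, arXiv:2109.04172.

\bibitem{lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Amer. Math. Soc., 2005.

\bibitem{lll} A. K. Lenstra, H. W. Lenstra, Jr. and L. Lov\'asz, Factoring polynomials with rational coefficients, \emph{Math. Ann.} 261 (1982), 515--534.

\bibitem{lenstra} H. W. Lenstra, Jr., Algorithms in algebraic number theory, \emph{Bull. Amer. Math. Soc.} 26 (1992), 211--244.

\bibitem{liu} B. Liu, Zero-free half-planes for Hecke $L$-functions over number fields and quasi-Riemann hypothesis, arXiv:2610.26835.

\bibitem{openai} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s > 7/8$, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{ps} J. M. Pollard and C. P. Schnorr, An efficient solution of the congruence $x^2+ky^2 = m \pmod n$, \emph{IEEE Trans. Inform. Theory} 33 (1987), 702--709.

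\bibitem{rs} M. O. Rabin and J. O. Shallit, Randomized algorithms in number theory, \emph{Comm. Pure Appl. Math.} 39 (1986), S239--S256.

\bibitem{raghavan} S. Raghavan, Bounds for minimal solutions of diophantine equations, \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1975), 109--114.

\bibitem{ronyai} L. R\'onyai, Zero divisors in quaternion algebras, \emph{J. Algorithms} 9 (1988), 494--506.

\bibitem{simon1} D. Simon, Solving quadratic equations using reduced unimodular quadratic forms, \emph{Math. Comp.} 74 (2005), 1531--1543.

\bibitem{simon2} D. Simon, Quadratic equations in dimensions 4, 5 and more, preprint, 2005.

\bibitem{tz} J. Thorner and A. Zaman, A unified and improved Chebotarev density theorem, \emph{Algebra Number Theory} 13 (2019), 1039--1068.

\end{thebibliography}

\end{document}
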